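\documentclass[12pt, a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsfonts}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}

\newcommand\C{{\mathbb{C}}}
\newcommand\R{{\mathbb{R}}}
\newcommand\Z{{\mathbb{Z}}}
\newcommand\PP{{\mathbb{P}}}
\def\cO{{\mathcal O}}
\def\cF{{\mathcal F}}
\def\cC{{\mathcal C}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Res}{Res}

\begin{document}
\title[Isotriviality of characteristic foliations]{Isotriviality of algebraic characteristic foliations by classical Hodge theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Amerik and Campana proved that if the characteristic foliation on a smooth divisor $D$ of a projective holomorphic symplectic manifold has compact leaves of positive genus, then the family of leaves is isotrivial and $K_D$ is nef and abundant, of Kodaira dimension at most one. We give a short proof which uses neither generic semi-positivity nor the moduli space of curves, and which also works for compact K\"ahler manifolds. The point is that the leaves carry a holomorphic family of bidifferentials of the second kind, because the obstruction lies in the image of $d$ on Hodge cohomology. We also shorten the classification of such divisors.

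\

R\'ESUM\'E: Nous red\'emontrons, par la th\'eorie de Hodge classique, le th\'eor\`eme d'isotrivialit\'e d'Amerik et Campana pour les feuilletages caract\'eristiques \`a feuilles compactes. La preuve vaut aussi dans le cas k\"ahl\'erien compact.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X,\sigma)$ be a compact K\"ahler holomorphic symplectic manifold of dimension $2n$, and $D\subset X$ a smooth connected hypersurface. The kernel of $\sigma|_D$ is a line subbundle $\cF\subset T_D$, the \emph{characteristic foliation}. It is called \emph{algebraic} if its leaves are compact. They are then the reduced fibres of a fibration $f:D\to B$, and we write $g$ for the genus of the general one.

Suppose that $X$ is projective. Hwang and Viehweg \cite{HV} showed that $\cF$ is never algebraic if $D$ is of general type and $n\geq 2$. Amerik and Campana \cite{AC} then described all the algebraic cases with $g>0$. The purpose of this note is to give a simpler proof of their main theorem, which we state without the projectivity assumption.

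\begin{theorem}\label{main}
If $\cF$ is algebraic and $g>0$, then $f$ is isotrivial and $K_D$ is semi-ample. One has $\nu(K_D)=\kappa(D)=1$ for $g\geq 2$, and $\nu(K_D)=\kappa(D)=0$ for $g=1$. In particular $K_D$ is nef and abundant.
\end{theorem}

The numerical dimension $\nu(K_D)$ is the largest $k$ with $c_1(K_D)^k\neq 0$, and isotrivial means that the general fibres are isomorphic to each other.

As in \cite{AC}, the symplectic structure matters only through the nowhere vanishing form $\sigma^{n-1}|_D$, whose kernel is $\cF$. So Theorem \ref{main} is a special case of the next statement, which contains \cite[Theorem 1.2]{AC}.

\begin{theorem}\label{form}
Let $D$ be a connected compact K\"ahler manifold of dimension $m+1$, and $\omega$ a holomorphic $m$-form on $D$ without zeros. Assume that the foliation $\cF=\ker\omega$ has compact leaves, and let $f:D\to B$ be the associated fibration. Then:
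\begin{enumerate}
\item $f$ has no multiple fibres in codimension one, and $K_B$ is trivial;
\item $f$ is isotrivial;
\item if $g>0$, then $K_D$ is semi-ample, and $\nu(K_D)=\kappa(D)$ equals $1$ for $g\geq 2$ and $0$ for $g=1$.
\end{enumerate}
\end{theorem}

We also give short derivations of the two consequences drawn in \cite[Theorems 1.3 and 1.5]{AC}.

\begin{theorem}\label{irred}
Let $X$ be an irreducible hyperk\"ahler manifold. If $\cF$ is algebraic and $D$ is not uniruled, then $X$ is a surface.
\end{theorem}

\begin{theorem}\label{class}
Let $X$ be projective. If $\cF$ is algebraic and $D$ is not uniruled, then some finite \'etale cover of $X$ is a product $S\times Y$ of projective holomorphic symplectic manifolds, with $\dim S=2$, in which the inverse image of $D$ is $\Gamma\times Y$ for a smooth (possibly disconnected) curve $\Gamma\subset S$.
\end{theorem}

The difficulty lies in Theorem \ref{form}(2). In \cite{AC} it is obtained by confronting two theorems. The first is the generic semi-positivity of $\Omega^1_B$, due to Miyaoka \cite{Mi} and Campana--P\u{a}un \cite{CP}. The second is the construction in \cite{HV} of a subsheaf of $\Omega^1_B$ whose determinant has Iitaka dimension equal to the variation of $f$; it rests on positivity results over the moduli space of curves. The account in the survey \cite{AH} follows the same plan, and the generalization in \cite{AC2} uses Viehweg--Zuo sheaves in place of the second ingredient.

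Our argument needs neither ingredient. It has two steps.

First, we look for a bidifferential on the square of each leaf, with polar part $dx\,dy/(x-y)^2$ on the diagonal, which depends holomorphically on the leaf. Locally one can take $\partial_x\partial_y\log s\;dx\,dy$, where $s$ is an equation of the diagonal. The obstruction to gluing, once multiplied by $\omega$, is the exterior derivative of a cocycle of holomorphic forms on a compact K\"ahler manifold. It therefore vanishes, and since $\omega$ has no zeros we may divide by it again.

Second, by Riemann's bilinear relations the periods of this bidifferential give a holomorphic projection of $H^1$ onto $H^{1,0}$. The Hodge bundle thus has a holomorphic connection, and Stokes' theorem forces the period matrix to be constant.

Apart from Reeb stability, which is needed to define $f$, the proof of (2) uses only the Hodge theorem and the theorems of Riemann and Torelli on periods of curves.

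The first step is the one which we have not found in the literature. Bidifferentials of the second kind are classical \cite{Fay}, and so is the use of Hodge theory to construct meromorphic forms with given poles. The second step is close to known results. Bidifferentials determine projective structures \cite{BR}; their relation to the Hodge decomposition and to the Siegel metric is studied in \cite{BCFP}; and a Kodaira fibration carries no holomorphic family of projective structures, by a result of Zhao reproved in \cite{DG}. The proof of Lemma \ref{base} is the one indicated in \cite[Remark 2.4]{AC}. The fibre square of subsection \ref{square} appears in \cite[Lemma 2.12]{AC}, where it is used after isotriviality has been established, and in \cite{AC2}. We prove what we need about both.

Theorems \ref{main} and \ref{form} are proved in Section \ref{leaves}, Theorem \ref{irred} in Section \ref{hk}, and Theorem \ref{class} in Section \ref{general}.

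\section{The family of leaves and the canonical class}\label{leaves}

In this section $D$, $\omega$ and $\cF$ are as in Theorem \ref{form}. Put $K_\cF=\cF^*$. Exterior product with $\omega$ is an isomorphism $K_\cF\cong K_D$.

\subsection{Foliations by compact curves}\label{reeb}

We recall the standard description of the fibration $f$. On a compact K\"ahler manifold, a non-singular holomorphic foliation with compact leaves has finite holonomy groups \cite{EMS,Pe}. Holomorphic Reeb stability (\cite[\S 2]{HV}; see also \cite[\S 3]{AH}) then gives the following.

\medskip

\emph{The leaves are the reduced fibres of a holomorphic map $f:D\to B$ onto a normal compact complex space. Every point of $B$ has a neighbourhood $U=T/G$, where $T\subset\C^m$ is a ball centred at $0$ and $G$ is a finite group of unitary matrices, such that $f^{-1}(U)=\cC/G$. Here $\pi:\cC\to T$ is a smooth proper family of connected curves of genus $g$, the group $G$ acts freely on $\cC$, and $\pi$ is equivariant and induces $f$.}

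\medskip

We call $\pi$ a \emph{local model}. Let $B^0\subset B$ be the dense open set of leaves with trivial holonomy; in a local model it corresponds to the points of $T$ with trivial stabilizer. It is smooth, and $f$ is a submersion over it.

\subsection{The base}

The form $\omega$ is closed, since $D$ is compact K\"ahler, and its kernel is tangent to the fibres of $\pi$. On a local model we therefore have
\begin{equation}\label{omega}
\omega=a(t)\,dt_1\wedge\dots\wedge dt_m ,
\end{equation}
where $a$ is a holomorphic function on $T$ without zeros.

\begin{lemma}\label{base}
The set $B\setminus B^0$ has codimension at least two, and $K_B$ is trivial.
\end{lemma}

\begin{proof}
The form \eqref{omega} is $G$-invariant. Evaluating at $0$ gives $G\subset SL_m(\C)$, so no element of $G\setminus\{1\}$ fixes a hyperplane pointwise. This is the first claim. The forms \eqref{omega} define an $m$-form without zeros on $B^0$, whence the second.
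\end{proof}

This proves Theorem \ref{form}(1). As (2) is clear for $g=0$, we assume from now on that $g\geq1$.

\subsection{A bidifferential along the leaves}\label{square}

Let $Z$ be the normalization of $(D\times_BD)_{red}$, with projections $p_1,p_2:Z\to D$.

\begin{lemma}\label{Z}
Over $U=T/G$ one has $Z=(\cC\times_T\cC)/G$, for the diagonal action. Consequently $Z$ is a compact K\"ahler manifold of dimension $m+2$, and $p_1$ is a smooth family of curves whose fibres are those of the local models.
\end{lemma}

\begin{proof}
Over $U$, the space $(D\times_BD)_{red}$ is the quotient, by the free action of $G\times G$, of the union of the manifolds
$$Z_\gamma=\{(c,c')\in\cC\times\cC:\ \pi(c')=\gamma\pi(c)\},\qquad\gamma\in G.$$
These are distinct, so the normalization of their union is their disjoint union. The group $G\times G$ permutes them transitively, and the stabilizer of $Z_1=\cC\times_T\cC$ is the diagonal subgroup. This gives the description of $Z$. It shows that $Z$ is smooth and that $(p_1,p_2):Z\to D\times D$ is an immersion, so $Z$ is K\"ahler.
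\end{proof}

The diagonals of the $\cC\times_T\cC$ define a smooth hypersurface $\Delta\subset Z$, namely the closure of the diagonal of $f^{-1}(B^0)$. We use local coordinates $(t,x,y)$ on $Z$, where $(t,x)$ and $(t,y)$ are coordinates on the two copies of $\cC$. Near $\Delta$ we take the same coordinate on both copies, so that $\Delta=\{x=y\}$. Changes of coordinates have the form
\begin{equation}\label{change}
t'=t'(t),\qquad x'=x'(t,x),\qquad y'=y'(t,y).
\end{equation}
We write again $\omega$ for $p_1^*\omega$; it is given by \eqref{omega}.

\begin{proposition}\label{key}
The line bundle $p_1^*K_\cF\otimes p_2^*K_\cF$ has a meromorphic section $W=w(t,x,y)\,dx\otimes dy$ which is holomorphic outside $\Delta$, and such that $w-(x-y)^{-2}$ is holomorphic near $\Delta$.
\end{proposition}

\begin{proof}
Cover $Z$ by coordinate polydiscs $U_i$, choose a reduced equation $s_i$ of $\Delta$ on $U_i$ (a unit if $U_i$ misses $\Delta$), and put
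$$\alpha_i=\partial_y\log s_i\;dy\wedge\omega .$$
By \eqref{change}, and because $dt_k\wedge\omega=0$ for all $k$, this meromorphic $(m+1)$-form depends only on $s_i$ and not on the coordinates. As $s_i/s_j$ is a unit, the differences $\alpha_i-\alpha_j$ are holomorphic. They define a class in $H^1(Z,\Omega_Z^{m+1})$.

Since $Z$ is compact K\"ahler, the map
$$d:H^1(Z,\Omega^{m+1}_Z)\longrightarrow H^1(Z,\Omega_Z^{m+2})$$
is zero: in Dolbeault cohomology it is induced by $\partial$, which kills harmonic forms. So there are holomorphic $(m+2)$-forms $\beta_i$ on $U_i$ with $d\alpha_i-d\alpha_j=\beta_i-\beta_j$. The forms
$$d\alpha_i-\beta_i=\partial_x\partial_y\log s_i\;dx\wedge dy\wedge\omega-\beta_i$$
then glue to a meromorphic form $w\,dx\wedge dy\wedge\omega$ on $Z$.

As $\omega$ has no zeros, exterior product with $\omega$ identifies $p_1^*K_\cF\otimes p_2^*K_\cF$ with $K_Z$. We thus get a section $W=w\,dx\otimes dy$, for which $w-\partial_x\partial_y\log s_i$ is holomorphic on $U_i$. Near $\Delta$ the function $s_i$ is a unit times $x-y$, and $\partial_x\partial_y\log(x-y)=(x-y)^{-2}$.
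\end{proof}

\begin{rem}
If $\omega$ had zeros, $W$ would be allowed poles along them. This is what happens for a Kodaira fibration, with $\omega$ pulled back from the base curve.
\end{rem}

\subsection{Isotriviality}\label{iso}

Let $V=R^1p_{1*}\C\otimes\cO_D$, with its flat connection $\nabla$. Let $E\subset V$ be the Hodge bundle, that is, the holomorphic subbundle with fibres $H^0(C,K_C)\subset H^1(C,\C)$, where $C$ runs through the fibres of $p_1$. On a local model, $V$ and $E$ are the pull-backs of the corresponding bundles of the family $C_t=\pi^{-1}(t)$, $t\in T$. We fix there a locally constant symplectic basis $a_1,\dots,a_g,b_1,\dots,b_g$ of $H_1(C_t,\Z)$.

\begin{lemma}\label{proj}
There is a holomorphic bundle map $P:V\to E$ which is the identity on $E$.
\end{lemma}

\begin{proof}
We work on a local model. For a point of $C_t$ with local coordinate $x$, consider the differential $\eta_x=w(t,x,y)\,dy$ on $C_t$. Its only pole is at $y=x$, with polar part $dy/(y-x)^2$. There is no residue, so $\eta_x$ has a class in $H^1(C_t,\C)$. Its periods are holomorphic functions of $(t,x)$, since they can be computed locally on loops which avoid the pole. For $\xi\in H^1(C_t,\C)$ set
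$$P(\xi)=\frac1{2\pi i}\sum_{j=1}^g\left(\int_{a_j}\xi\int_{b_j}\eta_x-\int_{b_j}\xi\int_{a_j}\eta_x\right)dx .$$
This is a holomorphic $1$-form on $C_t$, and $P$ depends holomorphically on $t$.

The sum is the cup product of $\xi$ and $[\eta_x]$, so it is independent of the symplectic basis. Since $W$ is $G$-invariant, $P$ descends to $f^{-1}(U)$. The maps obtained from different models agree over $B^0$, hence everywhere.

Finally let $\xi$ be holomorphic, $\xi=u(y)\,dy$ near $x$. By the bilinear relation between differentials of the first and second kinds \cite[Ch.~2, \S 2]{GH}, the sum equals
$$2\pi i\,\Res_{y=x}\left(\eta_x\int_x^y\xi\right)=2\pi i\,u(x).$$
Thus $P(\xi)=\xi$.
\end{proof}

\begin{proposition}\label{const}
All fibres of $p_1$ are isomorphic. In particular $f$ is isotrivial.
\end{proposition}

\begin{proof}
By Lemma \ref{proj}, $P\circ\nabla$ is a holomorphic connection on $E$. It induces a holomorphic connection $\nabla'$ on $\det E$. Give $E$ the metric $\frac i2\int\xi\wedge\overline{\xi'}$. For a local holomorphic frame $e$ of $\det E$ write $\nabla'e=\theta\otimes e$, with $\theta$ a holomorphic $1$-form. The $(1,0)$-form $\lambda=\partial\log\|e\|^2-\theta$ does not depend on $e$, so it is defined on all of $D$. The curvature form of $\det E$ is
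$$\Theta=-i\partial\bar\partial\log\|e\|^2=i\bar\partial\lambda .$$
If $h$ is a K\"ahler form on $D$, Stokes' theorem gives
\begin{equation}\label{stokes}
\int_D\Theta\wedge h^m=i\int_Dd(\lambda\wedge h^m)=0 .
\end{equation}

Now take $e=\xi_1\wedge\dots\wedge\xi_g$, where $\int_{a_k}\xi_j=\delta_{jk}$. The period matrix $\tau=(\int_{b_k}\xi_j)$ is holomorphic and symmetric, and $M=\im\tau$ is the Gram matrix of the $\xi_j$. Hence
$$\Theta=-i\partial\bar\partial\log\det M=\frac i4\tr\left(M^{-1}d\tau\wedge M^{-1}d\bar\tau\right).$$
The value of the associated hermitian form on a tangent vector $v$ is a positive multiple of $\|M^{-1/2}\,d\tau(v)\,M^{-1/2}\|^2$. So $\Theta\geq0$, and \eqref{stokes} forces $\Theta=0$, that is, $d\tau=0$. By Torelli's theorem, curves with the same period matrix are isomorphic. As $D$ is connected, the proposition follows.
\end{proof}

This proves Theorem \ref{form}(2).

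\subsection{The canonical class}

Let $C$ be the curve to which all the $C_t$ are isomorphic.

\begin{proposition}\label{can}
There are an integer $N>0$ and a holomorphic map $\varphi$ from $D$ to a projective space such that $K_D^{\otimes N}\cong\varphi^*\cO(1)$. If $g=1$, then $\varphi$ is constant. If $g\geq2$, its image is a curve and it is non-constant on each leaf.
\end{proposition}

\begin{proof}
Put $N=12$ if $g=1$, and $N=|\Aut(C)|$ if $g\geq 2$. The space $R$ of $\Aut(C)$-invariant sections of $K_C^{\otimes N}$ has no base point. For $g=1$ it contains $(dz)^{12}$. For $g\geq2$ and $c\in C$, choose a holomorphic $1$-form $\xi$ with no zero on the orbit of $c$; then $\prod_{\gamma\in\Aut(C)}\gamma^*\xi\in R$ does not vanish at $c$. The resulting map $C\to\PP(R^*)$ is constant exactly when $\deg K_C=0$.

Transport $s\in R$ to each fibre of a local model by an isomorphism $C_t\cong C$. The result does not depend on the isomorphism. It is holomorphic on $\cC$, because a smooth proper family with isomorphic fibres is locally trivial \cite{FG}. It is $G$-invariant, and different models give the same result over $B^0$. So $s$ defines a section of $K_\cF^{\otimes N}\cong K_D^{\otimes N}$ on $D$. These sections have no common zero, and they define a map $\varphi:D\to\PP(R^*)$ which induces the map $C\to \PP(R^*)$ on every $C_t$.
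\end{proof}

Hence $K_D$ is semi-ample and $\nu(K_D)=\kappa(D)=\dim\varphi(D)$. This completes the proof of Theorem \ref{form}. Taking $\omega=\sigma^{n-1}|_D$ gives Theorem \ref{main}.

\section{The irreducible hyperk\"ahler case}\label{hk}

We return to a smooth divisor $D$ in $(X,\sigma)$, with $\cF$ algebraic. If $D$ is not uniruled, then $g\geq1$. Let $\delta\in H^{1,1}(X,\R)$ be the class of $D$; it is non-zero because $X$ is K\"ahler. The first lemma does not require $X$ to be irreducible.

\begin{lemma}\label{delta}
If $g=1$, then $\delta^2=0$. If $g\geq2$, then $\delta^3=0$ and $\int_X\delta^2(\sigma\bar\sigma)^{n-1}\neq0$.
\end{lemma}

\begin{proof}
By adjunction, $\delta^{k+1}$ is the Gysin image of $c_1(K_D)^k$. By Proposition \ref{can}, $c_1(K_D)$ is represented by the pull-back $\rho$ of a multiple of the Fubini--Study form under $\varphi$. We have $\rho=0$ for $g=1$ and $\rho^2=0$ for $g\geq2$, which gives both vanishings. For $g\geq 2$, the integral equals $\int_D\rho\wedge\omega\wedge\bar\omega$. It is non-zero by \eqref{omega}, since $\rho$ is semi-positive and does not vanish identically along the leaves.
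\end{proof}

When $X$ is irreducible, $H^2(X,\R)$ carries the non-degenerate Beauville--Bogomolov form $q$. On $(1,1)$-classes, $q(\alpha)$ is a fixed positive multiple of $\int_X\alpha^2(\sigma\bar\sigma)^{n-1}$ \cite{Be}. There is a constant $c>0$ with $\int_X\alpha^{2n}=c\,q(\alpha)^n$ for all $\alpha\in H^2(X,\R)$ \cite{Fu}. As in \cite{AC}, these facts bound the dimension.

\begin{lemma}\label{fujiki}
Let $X$ be irreducible and $0\neq\alpha\in H^{1,1}(X,\R)$. Suppose that $\alpha^2=0$, or that $\alpha^3=0$ and $\int_X\alpha^2(\sigma\bar\sigma)^{n-1}\neq0$. Then $n=1$.
\end{lemma}

\begin{proof}
If $q(\alpha)\neq0$, then $\alpha^{2n}\neq0$, and $\alpha^3=0$ gives $n=1$. If $q(\alpha)=0$, we are in the case $\alpha^2=0$. Choose $\beta$ with $q(\alpha,\beta)\neq0$. The coefficient of $s^n$ in
$$\int_X(s\alpha+\beta)^{2n}=c\,\bigl(2s\,q(\alpha,\beta)+q(\beta)\bigr)^n$$
is non-zero. So $\alpha^n\neq0$, and again $n=1$.
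\end{proof}

Theorem \ref{irred} follows by applying Lemma \ref{fujiki} to $\delta$.

\section{Arbitrary projective symplectic manifolds}\label{general}

We now prove Theorem \ref{class}. By the Bogomolov decomposition theorem \cite{Be}, after a finite \'etale covering we have $X=X_0\times X_1\times\dots\times X_r$, where $X_0$ is an abelian variety (possibly a point) and the other factors are irreducible hyperk\"ahler. We replace $D$ by its inverse image; the conclusions of Lemma \ref{delta} are preserved. Since $H^1(X_j,\C)=0$ for $j\geq1$, the K\"unneth formula gives $\delta=\sum\delta_j$ and $\sigma=\sum\sigma_j$, with $\delta_j$ and $\sigma_j$ coming from $X_j$. Each $\sigma_j$ is symplectic; put $\dim X_j=2n_j$.

\begin{lemma}\label{one}
There is exactly one index $k$ with $\delta_k\neq0$. The class $\delta_k$ satisfies the conclusions of Lemma \ref{delta} on $(X_k,\sigma_k)$, and $D$ is the inverse image of a smooth divisor $D_k\subset X_k$.
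\end{lemma}

\begin{proof}
Distinct monomials in the $\delta_j$ lie in distinct K\"unneth components. So if $\delta^e=0$, then all monomials of degree $e$ vanish. Moreover, a product of non-zero classes from different factors is non-zero. For $g=1$, the first two assertions thus follow from $\delta^2=0$.

Let $g\geq2$, and expand $\int_X\delta^2(\sigma\bar\sigma)^{n-1}$. The terms containing $\delta_i\delta_j$ with $i\neq j$ vanish, because their holomorphic degree on $X_i$ is odd. Hence $\int_{X_k}\delta_k^2(\sigma_k\bar\sigma_k)^{n_k-1}\neq0$ for some $k$. From $\delta^3=0$ we get $\delta_k^3=0$ and $\delta_k^2\delta_j=0$, so $\delta_j=0$ for $j\neq k$.

In both cases, a fibre of $X\to X_k$ which is not contained in $D$ meets $D$ in an effective divisor of class zero. This divisor is empty, so $D$ is a union of fibres.
\end{proof}

{\bf First case: $k\geq1$.} By Lemma \ref{fujiki}, $X_k$ is a surface. We take $S=X_k$, $\Gamma=D_k$, and for $Y$ the product of the other factors.

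\medskip

{\bf Second case: $k=0$.} An effective divisor on an abelian variety is the inverse image of an ample divisor on the quotient by an abelian subvariety \cite[\S 3.3]{BL}. By Poincar\'e reducibility we may therefore assume, after an isogeny, that $X_0=A\times K$ and $D_0=D_A\times K$, with $D_A$ ample on $A$. The dimension of $A$ is the largest $e$ with $\delta_0^e\neq0$.

If $g\geq2$, then $\dim A=2$, and we take $S=A$, $\Gamma=D_A$.

If $g=1$, then $A$ is an elliptic curve and $D_A$ is finite. Since $T_D$ contains the tangent spaces of all $X_j$ with $j\geq1$, its $\sigma$-orthogonal $\cF$ is tangent to $X_0$. A leaf is thus a smooth curve of genus one in a translate of $K$, so $K$ contains an elliptic curve $A'$. After a further isogeny $K=A'\times K'$, and we take $S=A\times A'$, $\Gamma=D_A\times A'$.

In either case $Y$ is the product of $X_1,\dots,X_r$ and an abelian variety of even dimension. Hence $S$ and $Y$ are projective and carry holomorphic symplectic forms, and $D=\Gamma\times Y$. This proves Theorem \ref{class}. \qed

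\end{document}
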